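\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathcal B}
\newcommand{\JJ}{\mathcal J}
\newcommand{\OO}{\mathcal O}
\newcommand{\Di}{D_{\rm i}}
\newcommand{\De}{D_{\rm e}}
\newcommand{\di}{d_{\rm i}}
\newcommand{\de}{d_{\rm e}}
\newcommand{\dik}{d_{{\rm i},k}}
\newcommand{\dek}{d_{{\rm e},k}}
\newcommand{\isdef}{\stackrel{\text{\tiny def}}{=}}

\title{An elementary proof of the asymptotics of orthogonal polynomials
for an analytic weight with algebraic singularities on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

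\begin{abstract}
Mart\'{\i}nez-Finkelshtein, McLaughlin and Saff used the Riemann--Hilbert
method to find a complete asymptotic expansion, uniform in the plane, of the
polynomials orthogonal on the unit circle with weight
$$
W(z)=w(z)\prod_{k=1}^m|z-a_k|^{2\beta_k},\qquad |a_k|=1,\quad \beta_k>-1/2,
$$
where $w$ is positive and analytic. We give an elementary proof of this
theorem, to all orders and for all exponents, including the Bessel asymptotics
at the points $a_k$. The explicit polynomials for the weights
$|z-a_k|^{2\beta_k}$ are glued by a partition of unity into a nearly orthogonal
polynomial. Positivity of $W$ then forces it to be close to the orthogonal one.
\end{abstract}

\section{Introduction and statement of the main results}\label{sec:intro}

We begin with notation. The unit circle and the open unit disk are $\T$ and
$\D$, and $\A_\rho\isdef\{\rho<|z|<1/\rho\}$ for $0<\rho<1$. Let $w$ be
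holomorphic and zero-free in $\A_\rho$ and positive on $\T$. Given distinct
points $a_1,\dots,a_m\in\T$ and exponents $\beta_k>-1/2$, put
\begin{equation}\label{weight}
W(z)\isdef w(z)\prod_{k=1}^m|z-a_k|^{2\beta_k},\qquad z\in\T .
\end{equation}
Our object is the monic polynomial $\Phi_n$ of degree $n$ determined by
$$
\int_\T\Phi_n(z)\,z^{-j}\,W(z)\,|dz|=0,\qquad 0\le j<n .
$$
The \emph{Szeg\H{o} function}
$$
\exp\left(\frac1{4\pi}\int_0^{2\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,
\log W(e^{i\theta})\,d\theta\right)
$$
is denoted by $\Di(z)$ for $|z|<1$ and by $\De(z)$ for $|z|>1$, and
$\tau\isdef\De(\infty)=1/\Di(0)$. Both $\Di$ and $\De$ continue analytically to
the cut annulus
$$
\Omega\isdef\A_\rho\setminus\bigcup_{k=1}^m a_k\cdot(\rho,1/\rho).
$$
Their product $\mathcal S\isdef\Di\De$, the \emph{scattering function}, gives
the unimodular constants
\begin{equation}\label{theta}
\vartheta_k\isdef e^{\pi i\beta_k}\lim_{\theta\downarrow0}
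\mathcal S(a_ke^{i\theta}).
\end{equation}
Finally, $\BB_k\isdef\{|z-a_k|<\delta\}$, where $0<\delta<1-\rho$ and
$3\delta<|a_j-a_k|$ for all $j\ne k$.

The coefficients of our expansions oscillate with $n$. We call a function
\emph{quasi-periodic} if it is a Laurent polynomial in $a_1^n,\dots,a_m^n$ whose
coefficients are functions of $z$ independent of $n$. In particular, it stays
bounded as $n\to\infty$.

The following two theorems are due to Mart\'{\i}nez-Finkelshtein, McLaughlin
and Saff \cite[Theorems 1 and 2]{MMS}. We state them with the remainders of all
orders written out.

\begin{theorem}\label{thm1}
There are quasi-periodic rational functions $u_l,v_l$, $l\ge1$, vanishing at
infinity and with poles only at the points $a_k$, such that
\begin{equation}\label{first}
u_1(z)=\sum_{k=1}^m\frac{a_k\beta_k^2}{a_k-z},\qquad
v_1(z)=\sum_{k=1}^m\frac{\beta_k\vartheta_k\,a_k^{n+1}}{a_k-z},
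\end{equation}
and for every $N\ge1$ the sums $u=1+\sum_{l=1}^{N-1}u_ln^{-l}$ and
$v=\sum_{l=1}^{N-1}v_ln^{-l}$ satisfy
\begin{enumerate}
\item[(i)] $\tau\Phi_n=v/\Di+\OO(n^{-N})$ in $\D$;
\item[(ii)] $\tau\Phi_n=z^nu\De+v/\Di+\OO\bigl(n^{-N}\max(1,|z|^n)\bigr)$ in
$\Omega$;
\item[(iii)] $\tau\Phi_n=z^n\bigl(u\De+\OO(n^{-N})\bigr)$ in
$\overline\C\setminus\overline\D$.
\end{enumerate}
Each formula is uniform on compact subsets of its region.
\end{theorem}

For $N=2$ these are formulas (i)--(iii) of \cite[Theorem 1]{MMS}. In (ii) the
error is absorbed in $u$ if $|z|\ge1$, and in $v$ if $|z|<1$.

Near the singularities we need the entire functions
\begin{equation}\label{defJ}
\JJ^\pm_\beta(\zeta)\isdef\sqrt{\frac\pi2}\;2^{-\beta}e^{i\zeta}\,
\zeta^{1/2-\beta}\bigl(J_{\beta-1/2}(\zeta)\pm iJ_{\beta+1/2}(\zeta)\bigr),
\end{equation}
where $J_\nu$ is the Bessel function of the first kind.

\begin{theorem}\label{thm2}
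Fix $k$, and for $z\in\overline{\BB_k}$ let
$$
\zeta\isdef-i\,\frac n2\log\frac z{a_k},\qquad
\mathcal E(z)\isdef\max(1,|z|^n)\left(|z-a_k|+\frac1n\right)^{-\beta_k}.
$$
There are quasi-periodic functions $c_l^\pm$, holomorphic on $\overline{\BB_k}$,
such that for every $N\ge1$, uniformly on $\overline{\BB_k}$,
\begin{equation}\label{local}
\tau\Phi_n(z)=n^{\beta_k}\sum_{l=0}^{N-1}
\frac{c_l^+(z)\JJ^+_{\beta_k}(\zeta)+c_l^-(z)\JJ^-_{\beta_k}(\zeta)}{n^l}
+\OO\left(\frac{\mathcal E(z)}{n^N}\right).
\end{equation}
Here $c_0^+(z)=a_k^n\De(z)\bigl(\log(z/a_k)\bigr)^{\beta_k}$, with principal
branches, and $c_0^-=0$.
\end{theorem}

The regions in the two theorems form an open cover of $\overline\C$. Together
they give the complete expansion, uniform in the plane, asserted in
\cite[Theorem 1]{MMS}.

\begin{remark}
The leading term of \eqref{local} equals
$$
\sqrt{\pi/2}\;e^{\pi i\beta_k/2}\,\De(z)\,(a_kz)^{n/2}\,
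\mathcal H(\beta_k;\zeta),
$$
where $(a_kz)^{n/2}=a_k^ne^{i\zeta}$, and $\mathcal H(\beta;\zeta)$ is
$\zeta^{1/2}(J_{\beta-1/2}+iJ_{\beta+1/2})(\zeta)$, multiplied by
$e^{-2\pi i\beta}$ in the second quadrant. This is the expression in
\cite[Theorem 2]{MMS}. The error is written there as a factor $1+\OO(1/n)$.
Near the zeros of $\mathcal H$ it must be read additively, as in \eqref{local},
since these need not be exact zeros of $\Phi_n$.
\end{remark}

The formulas of \cite[Theorem 3]{MMS} come out as well.

\begin{corollary}\label{cor}
The Verblunsky coefficients $\alpha_n=-\overline{\Phi_{n+1}(0)}$ and the
leading coefficients $\kappa_n$ of the orthonormal polynomials satisfy
$$
\alpha_n=-\frac1n\sum_{k=1}^m\frac{\beta_k}{\vartheta_ka_k^{n+1}}+\OO(n^{-2}),
\qquad
\kappa_n^2=\frac{\tau^2}{2\pi}\Bigl(1-\frac1n\sum_{k=1}^m\beta_k^2
+\OO(n^{-2})\Bigr).
$$
\end{corollary}

The proofs of the complete uniform expansion that we know of use the
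Deift--Zhou analysis of a matrix Riemann--Hilbert problem. In \cite{MMS} one
opens lenses, inserts Vanlessen's eight-sector Bessel parametrix \cite{V} at
each $a_k$, and inverts a singular integral operator. Deift, Its and Krasovsky
\cite{DIK} follow the same scheme with a confluent hypergeometric parametrix,
which also allows jumps. Neumann series of Hankel operators give leading-order
information when $|\beta_k|<1/2$: see \cite{BIK} for the Verblunsky coefficients
with one singularity, and \cite{R} for the coefficients of $\Phi_n$.

The proof below involves no lenses, no matrix model problem and no integral
equation. It rests on two observations. First, the conditions defining $\Phi_n$
say that certain blocks of Fourier coefficients vanish, and multiplication by a
smooth function disturbs such conditions only near the frequencies $0$ and $n$.
So, to glue the polynomials with one singularity, we need only their coefficients
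near these frequencies, and those are quotients of Gamma functions. Second, the
gluing can be done to any order in $1/n$, so we can afford to lose a fixed power
of $n$. A crude least squares estimate then controls the error. Bessel functions
play no part in the proof of Theorem~\ref{thm1}.

Several ingredients are borrowed. The polynomials for $|z-1|^{2\beta}$ are
classical \cite{As}. Their uniform expansion near $z=1$ is due to Temme
\cite{T}, and Lemma~\ref{lem:bessel} is a version of it, proved by Bleistein's
integration by parts \cite{Bl}. Constructing approximately orthogonal functions
and correcting them in $L^2$ is the strategy of Hedenmalm and Wennman \cite{HW}
for planar orthogonal polynomials. The separation of singularities by smooth
cut-offs and the use of distributions are familiar from Toeplitz determinants
\cite{Ba,E}. The recursion in Lemma~\ref{lem:match} is the same algebra that
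produces higher corrections in the Riemann--Hilbert method \cite{KMVV}. No result
of these papers is assumed. We use only textbook facts on the Gamma and Bessel
functions \cite[Chapters 5 and 10]{DLMF} and Bernstein's inequality.

Section~\ref{sec:szego} factors the Szeg\H{o} functions.
Section~\ref{sec:fourier} approximates $\Phi_n$ on $\T$, and
Section~\ref{sec:asymptotics} passes from the circle to the plane.

\section{Szeg\H{o} functions and their local factors}\label{sec:szego}

The weight $\omega_k(z)\isdef|z-a_k|^{2\beta_k}$ has the Szeg\H{o} functions
$$
\dik(z)=(1-z/a_k)^{\beta_k},\qquad \dek(z)=(1-a_k/z)^{-\beta_k}.
$$
Since $w>0$ on $\T$, the function $\log w$ is holomorphic in $\A_\rho$.
Splitting its Laurent series, we see that $\Di/\prod_k\dik$ is holomorphic and
zero-free for $|z|<1/\rho$, and so is $\De/\prod_k\dek$ for $|z|>\rho$. On $\T$,
away from the singularities,
\begin{equation}\label{factor}
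W=\Di/\De,\qquad \omega_k=\dik/\dek,\qquad |\mathcal S|=1 .
\end{equation}
Let
$$
\Omega_k\isdef\A_\rho\setminus\bigcup_{j\ne k}a_j\cdot(\rho,1/\rho),\qquad
\Lambda_k\isdef\begin{pmatrix}a_k^n\De/\dek&0\\0&\dik/\Di\end{pmatrix}.
$$
Then $\overline{\BB_k}\subset\Omega_k$, and $\Lambda_k^{\pm1}$ and $W/\omega_k$
extend holomorphically to $\Omega_k$. As $\theta\downarrow0$ we have
$(\dik\dek)(a_ke^{i\theta})\to e^{-\pi i\beta_k}$. Hence \eqref{theta} becomes
\begin{equation}\label{theta2}
\vartheta_k=\frac{\mathcal S}{\dik\,\dek}\,(a_k).
\end{equation}

\section{Fourier analysis for orthogonal polynomials}\label{sec:fourier}

We fix $N\ge1$ and let $n\to\infty$. The constants $C$ and $L$ may depend on $N$
and change from line to line, but they do not depend on $n$.

\subsection{Global analysis}\label{sec:global}

A distribution on $\T$ is a series $f=\sum_{j\in\mathbb Z}\widehat f(j)z^j$ with
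polynomially bounded coefficients. Its \emph{spectrum} is the set of $j$ with
$\widehat f(j)\neq0$. If $f$ depends on $n$, we write
$$
f=\OO'(\varepsilon_n)\quad\text{when}\quad
|\widehat f(j)|\le C\varepsilon_n(1+|j|)^L\ \text{ for all }j .
$$
The symbol $\OO$ without a prime denotes a pointwise bound. We say that $f$
\emph{has ends} $(X,Y)$ if
$$
f=X+\OO'(n^{-N}),\qquad z^{-n}f=Y+\OO'(n^{-N}).
$$
Thus $X$ describes $f$ near the frequency $0$, and $Y$ near the frequency $n$.

A \emph{multiplier} is a function $h\in C^\infty(\T)$ each of whose derivatives,
including the one of order zero, is bounded uniformly in $n$. Its Fourier
coefficients decay faster than any power, uniformly in $n$. So multiplication by
$h$ preserves $\OO'$ estimates.

Let $f$ be holomorphic in $\D$ and $\OO((1-|z|)^{-L})$. Its Taylor series is a
distribution, which we denote by $f_+$. Likewise $f_-$ is the expansion at
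infinity of a function holomorphic in $\overline\C\setminus\overline\D$ with such
growth at $\T$. These distributions are the limits of $f(rz)$ as $r\to1$, in a
Sobolev space of negative order. Consequently they agree with $f$ on any arc
across which $f$ continues. For the same reason, a linear relation among such
functions, with coefficients holomorphic near an open arc, holds on that arc for
the distributions too.

Let $P_+$, $P_-$ and $\Pi$ be the Fourier projections onto the frequencies
$j\ge0$, $j<0$ and $0\le j<n$. Then $\Pi=P_+-z^nP_+z^{-n}$, and $\Phi_n$ is
characterized by
\begin{equation}\label{char}
(1-\Pi)\Phi_n=z^n,\qquad \Pi(W\Phi_n)=0 .
\end{equation}
It is enough to solve these equations approximately.

\begin{lemma}\label{lem:stab}
Let $b\isdef1+2\max(0,\beta_1,\dots,\beta_m)$. If $F\in C(\T)$ satisfies
\begin{equation}\label{approx}
(1-\Pi)F=\tau z^n+\OO(n^{-N}),\qquad \Pi(WF)=\OO(n^{-N})
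\end{equation}
uniformly on $\T$, then $\tau\Phi_n=F+\OO(n^{b-N})$ uniformly on $\T$.
\end{lemma}

\begin{proof}
Put $Q=\tau z^n+\Pi F$ and $E=Q-\tau\Phi_n$. Then $Q-F=\OO(n^{-N})$, and $E$ is
a polynomial of degree less than $n$. By orthogonality,
$$
\int_\T|E|^2W\,|dz|=\int_\T(Q-F)\overline E\,W\,|dz|
+\int_\T\Pi(WF)\,\overline E\,|dz|\le Cn^{-N}\|E\|_\infty .
$$
Bernstein's inequality $\|E'\|_\infty\le n\|E\|_\infty$ gives
$|E|\ge\|E\|_\infty/2$ on an arc of length $1/n$. By \eqref{weight}, the integral
of $W$ over any such arc is at least $n^{-b}/C$. Hence
$\|E\|_\infty\le Cn^{b-N}$.
\end{proof}

Next we find how a multiplier $h$ affects conditions of the type \eqref{char}.
The $(j,j')$ entry of the commutator $[P_+,h]$ vanishes unless exactly one of
$j,j'$ is negative. In that case it is $\pm\widehat h(j-j')$, and
$|j-j'|=|j|+|j'|$. Summing over $j$ and $j'$ we obtain
\begin{equation}\label{comm}
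X=\OO'(\varepsilon_n)\quad\Longrightarrow\quad
[P_+,h]X=\OO(\varepsilon_n)\ \text{ uniformly on }\T .
\end{equation}
In particular, the same bound holds for $P_-(hX)$ if $X$ has spectrum in
$j\ge0$, and for $P_+(hX)$ if $X$ has spectrum in $j\le0$.

\begin{lemma}\label{lem:ends}
Let $h$ be a multiplier and let $f$ have ends $(X,Y)$. The following hold
uniformly on $\T$.
\begin{enumerate}
\item[(a)] If $f$ is a polynomial of degree at most $n$, $X$ has spectrum in
$j\ge0$ and $Y$ in $j\le0$, then
$$
(1-\Pi)(hf)=P_-(hX)+z^nP_+(hY)+\OO(n^{-N}).
$$
\item[(b)] If $\widehat f(j)=0$ for $0<j<n$, $X$ has spectrum in $j\le0$ and $Y$
in $j\ge0$, then
$$
\Pi(hf)=P_+(hX)+z^nP_-(hY)+\OO(n^{-N}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Pi(hf)=h\,\Pi f+[P_+,h]f-z^n[P_+,h](z^{-n}f)$. By \eqref{comm} we may
replace $f$ and $z^{-n}f$ in the commutators by $X$ and $Y$:
$$
\Pi(hf)=h\,(\Pi f-P_+X+z^nP_+Y)+P_+(hX)-z^nP_+(hY)+\OO(n^{-N}).
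$$
The expression multiplying $h$ is $f-X+(\widehat Y(0)-\widehat f(n))z^n$ in case
(a), and $z^nY+(\widehat f(0)-\widehat X(0))$ in case (b). In both cases its last
term is $\OO(n^{-N})$, and the formulas follow.
\end{proof}

\subsection{Local analysis}

Consider a single singularity at $z=1$ with exponent $\beta>-1/2$. Write
$\omega=|z-1|^{2\beta}$, $\di=(1-z)^\beta$, $\de=(1-1/z)^{-\beta}$, and
$$
(1-t)^{-\gamma}=\sum_{j\ge0}e_j^\gamma\,t^j,\qquad
g(x)\isdef\frac{\Gamma(x+\beta+1)}{\Gamma(x+1)} .
$$
Note that $e_j^{\beta+1}=g(j)/\Gamma(\beta+1)$ and
$\beta e_j^{\beta+1}=(j+\beta)e_j^\beta$. Define the monic polynomial
\begin{equation}\label{defp}
p(z)\isdef\frac1{e_n^{\beta+1}}\sum_{j=0}^ne_j^{\beta+1}e_{n-j}^\beta\,z^j .
\end{equation}

\begin{proposition}\label{prop:model}
We have $\Pi(\omega p)=0$. Moreover, there are polynomials $U_l,V_l$ in
$1/(1-z)$, independent of $n$ and $N$, with
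$$
U_0=1,\qquad V_0=0,\qquad U_1=\frac{\beta^2}{1-z},\qquad V_1=\frac\beta{1-z},
$$
such that for $U=\sum_{l<N}U_ln^{-l}$ and $V=\sum_{l<N}V_ln^{-l}$,
\begin{equation}\label{modelends}
\begin{aligned}
p&\ \text{ has ends }\ \bigl((V/\di)_+,\ (U\de)_-\bigr),\\
\omega p&\ \text{ has ends }\ \bigl((V/\de)_-,\ (U\di)_+\bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We first check the Rodrigues formula
\begin{equation}\label{rodrigues}
e_n^{\beta+1}\,\omega p=\frac{z^n}{n!}\,\frac{d^n}{dz^n}
\bigl[(z-1)^n\omega\bigr].
\end{equation}
Near a point of $\T\setminus\{1\}$, $\omega$ continues as a constant multiple of
$z^{-\beta}(z-1)^{2\beta}$. By Cauchy's formula and the substitution
$x=z(1-t)/(1-tz)$, the right side of \eqref{rodrigues} is
$$
\frac{z^n}{2\pi i}\oint\frac{(x-1)^n\omega(x)}{(x-z)^{n+1}}\,dx
=\frac{\omega(z)}{2\pi i}\oint(1-tz)^{-\beta-1}(1-t)^{-\beta}\frac{dt}{t^{n+1}},
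$$
with small loops around $x=z$ and $t=0$. This equals the left side.

The derivatives of $(z-1)^n\omega$ of order less than $n$ are absolutely
continuous on $\T$, so its Fourier series may be differentiated $n$ times. By
Cauchy's beta integral, for $x+y>-1$ the $j$th Fourier coefficient of
$(1-z)^x(1-1/z)^y$ is
$(-1)^j\Gamma(x+y+1)/[\Gamma(x+1-j)\Gamma(y+1+j)]$. With $x=n+\beta$ and
$y=\beta$ this gives
$$
e_n^{\beta+1}\,\widehat{\omega p}(j)=(-1)^{n+j}\binom jn
\frac{\Gamma(n+2\beta+1)}{\Gamma(n+\beta+1-j)\,\Gamma(\beta+1+j)},
\qquad j\in\mathbb Z,
$$
which vanishes for $0\le j<n$. For $0\le j\le n/2$, this formula and
\eqref{defp} read
\begin{equation}\label{four}
\begin{aligned}
\widehat p(j)&=e_j^\beta\,\frac{j+\beta}{n-j+\beta}\,\frac{g(n-j)}{g(n)},&\qquad
\widehat p(n-j)&=e_j^\beta\,\frac{g(n-j)}{g(n)},\\
\widehat{\omega p}(-j)&=e_j^{-\beta}\,\frac j{n+j}\,\frac{g(n+\beta)}{g(n+j)},&
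\widehat{\omega p}(n+j)&=e_j^{-\beta}\,\frac{g(n+\beta)}{g(n+j)} .
\end{aligned}
\end{equation}
By Stirling's series, $g(x)\sim x^\beta(1+g_1/x+g_2/x^2+\cdots)$. Taylor's formula
in $j/n$ and $1/n$ therefore shows that each of the four expressions has the form
$$
e_j^\gamma\Bigl(\sum_{l<N}\frac{\pi_l(j)}{n^l}
+\OO\bigl(n^{-N}(1+j)^N\bigr)\Bigr),\qquad\gamma=\pm\beta,
$$
with polynomials $\pi_l$. Furthermore,
$\sum_{j\ge0}\pi_l(j)e_j^\gamma t^j=\pi_l(t\,d/dt)(1-t)^{-\gamma}$ is
$(1-t)^{-\gamma}$ times a polynomial in $1/(1-t)$. For $t=z^{\pm1}$ the latter is
a polynomial in $1/(1-z)$.

For $-n/2\le j<0$ the left sides in \eqref{four} vanish. Indices $|j|>n/2$ do not
affect an $\OO'$ estimate, because all coefficients of $p$ and $\omega p$ are
$\OO(n^C)$ and $n^C\le n^{-N}|2j|^{N+C}$. This proves \eqref{modelends} for every
$N$, except that its second line holds a priori with other polynomials
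$\widetilde U_l,\widetilde V_l$.

Let $\varphi$ be smooth and supported in $\T\setminus\{1\}$. Testing the first
line against $\varphi\omega$ and the second against $\varphi$ gives two expansions
of $\int\varphi\,\omega p\,|dz|$ in powers of $1/n$. Their coefficients agree, so
$\omega V_l/\di=\widetilde V_l/\de$ on $\T\setminus\{1\}$. That is,
$\widetilde V_l=V_l$. The same argument for $z^{-n}p$ gives $\widetilde U_l=U_l$.

Finally, the factors multiplying $e_j^\beta$ in the first row of \eqref{four}
begin with $(j+\beta)/n$ and $1-\beta j/n$. Since
$\sum_j je_j^\beta t^j=\beta t(1-t)^{-\beta-1}$, we get the stated values of
$U_0,V_0,U_1,V_1$.
\end{proof}

Let $p^*(z)\isdef z^np(1/z)$. Replacing $z$ by $1/z$, we see that
$\widehat{\omega p^*}(j)=0$ for $0<j\le n$. We also see that \eqref{modelends}
holds for $p^*$, with $(U,V)$ replaced by the second row of
$$
M(z)\isdef\begin{pmatrix}U(z)&V(z)\\V(1/z)&U(1/z)\end{pmatrix}.
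$$
We move the singularity to $a_k$ by taking $\beta=\beta_k$ and setting
$$
\mathbf p_k(z)\isdef\begin{pmatrix}p(z/a_k)\\p^*(z/a_k)\end{pmatrix},\qquad
M_k(z)\isdef M(z/a_k)=\sum_{l<N}\frac{M_{k,l}(z)}{n^l}.
$$
Here $M_{k,0}=I$, and each $M_{k,l}$ is rational with no pole other than $a_k$.
If $\mathbf U_k,\mathbf V_k$ are the columns of $M_k$, then
\begin{equation}\label{kends}
\begin{aligned}
\mathbf p_k&\ \text{ has ends }\
\bigl((\mathbf V_k/\dik)_+,\ a_k^{-n}(\mathbf U_k\dek)_-\bigr),\\
\omega_k\mathbf p_k&\ \text{ has ends }\
\bigl((\mathbf V_k/\dek)_-,\ a_k^{-n}(\mathbf U_k\dik)_+\bigr).
\end{aligned}
\end{equation}

\subsection{Final construction}

We look for row vectors $\mathbf h_k$ such that the ends of
$\mathbf h_k\mathbf p_k$ do not depend on $k$. Partial fractions provide them.

\begin{lemma}\label{lem:match}
Let $(u_0,v_0)=(1,0)$. There are rational functions $u_l,v_l$, $l\ge1$, of the
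kind described in Theorem~\ref{thm1} and satisfying \eqref{first}, and
quasi-periodic row vectors $\mathbf h_{k,l}$ holomorphic in $\Omega_k$, such that
\begin{equation}\label{match}
\sum_{j=0}^l\mathbf h_{k,j}M_{k,l-j}=(u_l,v_l)\,\Lambda_k,
\qquad l\ge0,\quad k=1,\dots,m .
\end{equation}
\end{lemma}

\begin{proof}
Take $\mathbf h_{k,0}=(1,0)\Lambda_k$. Given the terms of index less than $l$, let
$$
\mathbf q_k=\sum_{j<l}\mathbf h_{k,j}M_{k,l-j}\Lambda_k^{-1}.
$$
Its only possible singularity in $\Omega_k$ is a pole at $a_k$. Define
$(u_l,v_l)$ as the sum over $k$ of the principal parts of $\mathbf q_k$ at $a_k$.
Then $\mathbf h_{k,l}=((u_l,v_l)-\mathbf q_k)\Lambda_k$ is holomorphic in
$\Omega_k$ and satisfies \eqref{match}. The index $n$ enters only through the
factors $a_k^n$ in $\Lambda_k$. For $l=1$,
$$
\mathbf q_k=\frac{a_k}{a_k-z}\Bigl(\beta_k^2,\
\beta_k\,a_k^n\,\frac{\mathcal S}{\dik\dek}\Bigr),
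$$
so \eqref{first} follows from \eqref{theta2}.
\end{proof}

With $u,v$ as in Theorem~\ref{thm1} and
$\mathbf h_k=\sum_{l<N}\mathbf h_{k,l}n^{-l}$, define the holomorphic functions
$$
F_k\isdef\mathbf h_k\mathbf p_k\ \text{ in }\Omega_k,\qquad
G\isdef z^nu\De+v/\Di\ \text{ in }\Omega .
$$
By \eqref{match} and \eqref{factor}, in each of the following relations the two
sides have the same coefficient of $n^{-l}$ for all $l<N$:
\begin{equation}\label{relations}
\begin{aligned}
\mathbf h_k\frac{\mathbf V_k}{\dik}&\equiv\frac v{\Di},&\qquad
a_k^{-n}\,\mathbf h_k\mathbf U_k\dek&\equiv u\De,\\
\frac W{\omega_k}\,\mathbf h_k\frac{\mathbf V_k}{\dek}&\equiv\frac v{\De},&
a_k^{-n}\,\frac W{\omega_k}\,\mathbf h_k\mathbf U_k\dik&\equiv u\Di .
\end{aligned}
\end{equation}
As noted in Section~\ref{sec:global}, these relations pass to the boundary
distributions on $\T\cap\Omega_k$.

\begin{proposition}\label{prop:circle}
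Uniformly on compact subsets of the indicated sets,
\begin{equation}\label{oncircle}
\begin{aligned}
\tau\Phi_n&=G+\OO(n^{b-N})&&\text{on }\T\cap\Omega,\\
\tau\Phi_n&=F_k+\OO(n^{b-N})&&\text{on }\T\cap\Omega_k .
\end{aligned}
\end{equation}
Moreover, up to errors $\OO'(n^{b-N})$,
\begin{equation}\label{Phiends}
\tau\Phi_n=(v/\Di)_+,\qquad \tau z^{-n}\Phi_n=(u\De)_-,\qquad
\tau z^{-n}W\Phi_n=(u\Di)_+ .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi\in C^\infty(\T)$ be independent of $n$ and supported in $\Omega_k$.
Apply Lemma~\ref{lem:ends}(a) to the entries of $\mathbf p_k$, with the entries of
$\chi\mathbf h_k$ as multipliers. Apply Lemma~\ref{lem:ends}(b) to the entries of
$\omega_k\mathbf p_k$, with those of $\chi(W/\omega_k)\mathbf h_k$. By
\eqref{kends} and \eqref{relations},
\begin{align}
(1-\Pi)(\chi F_k)&=P_-\bigl(\chi\,(v/\Di)_+\bigr)
+z^nP_+\bigl(\chi\,(u\De)_-\bigr)+\OO(n^{-N}),\label{A}\\
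\Pi(\chi WF_k)&=P_+\bigl(\chi\,(v/\De)_-\bigr)
+z^nP_-\bigl(\chi\,(u\Di)_+\bigr)+\OO(n^{-N}).\label{B}
\end{align}
The finitely many terms with $l\ge N$ on the left of \eqref{relations} have been
put into the error, by the sentence following \eqref{comm}.

Choose a smooth partition of unity $\chi_1+\dots+\chi_m=1$ on $\T$ with $\chi_k$
supported in $\Omega_k$, and let
$$
F\isdef\chi_1F_1+\dots+\chi_mF_m .
$$
Take $\chi=\chi_k$ in \eqref{A} and \eqref{B} and sum over $k$. The cut-offs
disappear from the right sides. Since $u(\infty)=1$ and $v(\infty)=0$,
$$
P_-(v/\Di)_+=P_+(v/\De)_-=P_-(u\Di)_+=0,\qquad P_+(u\De)_-=\tau .
$$
Thus $F$ satisfies \eqref{approx}, and Lemma~\ref{lem:stab} gives
$\tau\Phi_n=F+\OO(n^{b-N})$ on $\T$.

By \eqref{kends} and \eqref{relations}, $F$ has ends $((v/\Di)_+,(u\De)_-)$ and
$WF$ has ends $((v/\De)_-,(u\Di)_+)$. As $W$ is integrable, \eqref{Phiends}
follows.

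Now let $\chi$ vanish near all the singularities. Add \eqref{A} for $\chi$ to
\eqref{B} for $\chi/W$. Since $W=\Di/\De$, the result is
$\chi F_k=\chi G+\OO(n^{-N})$. So each $F_k$, and hence $F$, equals
$G+\OO(n^{-N})$ on compact subsets of $\T\cap\Omega$. Since $F=F_k$ near $a_k$,
this proves \eqref{oncircle}.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $\varepsilon=n^{b-N}$. The first two relations in \eqref{Phiends} bound the
coefficients of power series in $z$ and in $1/z$. Summing these series,
\begin{equation}\label{offcircle}
\begin{aligned}
|\tau\Phi_n-v/\Di|&\le C\varepsilon\,(1-|z|)^{-L},&&|z|<1,\\
|\tau z^{-n}\Phi_n-u\De|&\le C\varepsilon\,(1-1/|z|)^{-L},&&|z|>1 .
\end{aligned}
\end{equation}
This gives (i) and (iii) with error $\varepsilon$.

Let $R$ be either $\tau\Phi_n-G$ in $\Omega$ or $\tau\Phi_n-F_k$ in $\Omega_k$. We
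claim that, locally uniformly in the respective set,
\begin{equation}\label{claim}
R=\OO\bigl(\varepsilon\max(1,|z|^n)\bigr).
\end{equation}
On compact subsets, the bounds \eqref{offcircle} also hold with $G$ or $F_k$ in
place of $\tau\Phi_n$. For $G$ this follows from $r^n\le Cn^{-N}(1-r)^{-N}$,
$0<r<1$. For $F_k$ it follows by summing the series in the first line of
\eqref{kends} and using \eqref{relations}. Hence
$$
|R|\le C\varepsilon\max(1,|z|^n)\,\bigl|1-|z|\bigr|^{-L}
$$
there, which proves \eqref{claim} away from $\T$.

Now take a small closed disk $\Delta$ in the domain of $R$, centered on $\T$.
Its boundary crosses $\T$ transversally at two points $c,c'$. The function
$(z-c)^L(z-c')^LR(z)$ is $\OO(\varepsilon)$ on $\partial\Delta\cap\D$ by the last
bound, and on $\Delta\cap\T$ by \eqref{oncircle}. By the maximum principle it is
$\OO(\varepsilon)$ in $\Delta\cap\D$. The same argument applies to $z^{-n}R$ in
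$\Delta\setminus\D$. So \eqref{claim} holds near the center of $\Delta$, and the
claim is proved. In particular, (ii) holds with error $\varepsilon$.

Finally, $b$ does not depend on $N$. Use these results with an integer
$N'\ge N+b$ in place of $N$, and move the terms with $N\le l<N'$ into the error.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (i), $\Phi_n(0)=v_1(0)/n+\OO(n^{-2})$. By the last relation in
\eqref{Phiends},
$\kappa_n^{-2}=2\pi\widehat{W\Phi_n}(n)=2\pi\tau^{-2}u(0)+\OO(n^{b-N})$.
Take $N\ge b+2$ and use \eqref{first}.
\end{proof}

Estimate \eqref{claim} already expands $\Phi_n$ to all orders in
$\overline{\BB_k}$, in terms of the explicit polynomials $\mathbf p_k$. It
remains to express $p$ through Bessel functions. Let $\eta(s)\isdef(e^s-1)/s$,
which has no zeros for $|\operatorname{Im}s|<2\pi$. Its powers are taken equal to
$1$ at $s=0$.

\begin{lemma}\label{lem:bessel}
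There are functions $A_l^\pm(s)$, independent of $n$ and holomorphic in the strip
$|\operatorname{Im}s|<\pi$, with $A_0^+=\eta(-s)^{-\beta}$ and $A_0^-=0$, such that
for $\zeta=-ins/2$, locally uniformly in the strip,
$$
\frac{p(e^s)}{g(n+\beta)}=\sum_{l=0}^N
\frac{A_l^+(s)\JJ_\beta^+(\zeta)+A_l^-(s)\JJ_\beta^-(\zeta)}{n^l}
+\OO\left(\frac{\max(1,|e^{ns}|)}{n^N}\right).
$$
\end{lemma}

\begin{proof}
Assume first that $\beta>0$ and $s>0$. Consider functions $\phi(s,y)$,
holomorphic for $|\operatorname{Im}s|,|\operatorname{Im}y|<\pi$, with
$\phi(0,0)=0$, and put
$$
I[\phi]\isdef\frac1{s\,\Gamma(\beta)}\int_0^1e^{nsx}\,\phi(s,sx)\,
\bigl(x(1-x)\bigr)^{\beta-1}dx .
$$
Poisson's integral
$$
J_{\beta-1/2}(\zeta)=\frac{(\zeta/2)^{\beta-1/2}}{\sqrt\pi\,\Gamma(\beta)}
\int_{-1}^1e^{i\zeta t}(1-t^2)^{\beta-1}dt
$$
and the rule $(\zeta^{-\nu}J_\nu)'=-\zeta^{-\nu}J_{\nu+1}$ give, with $t=2x-1$,
$$
I[y]=\JJ_\beta^+(\zeta),\qquad I[s-y]=\JJ_\beta^-(\zeta).
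$$
On the other hand, \eqref{defp}, the binomial theorem and Euler's beta integral
give
$$
\frac{p(e^s)}{g(n+\beta)}=\frac1{\Gamma(\beta)}\int_0^1(1-t+te^s)^n\,
t^\beta(1-t)^{\beta-1}dt .
$$
The substitution $1-t+te^s=e^{sx}$ turns the right side into $I[\phi_0]$, where
$$
\phi_0(s,y)=y\,e^{\beta y}\,\eta(y)^\beta\,\eta(s-y)^{\beta-1}\,
\eta(s)^{-2\beta}.
$$

Given $\phi_l$, set $A_l^+=\phi_l(s,s)/s$ and $A_l^-=\phi_l(s,0)/s$. These are
holomorphic because $\phi_l(0,0)=0$. Then
$$
\phi_l=A_l^+\,y+A_l^-\,(s-y)+y(s-y)\,\psi_l
$$
with $\psi_l$ holomorphic, since the first two terms agree with $\phi_l$ on the
lines $y=0$ and $y=s$. Integration by parts gives
$I[y(s-y)\psi_l]=I[\phi_{l+1}]/n$, where
$$
\phi_{l+1}\isdef-\beta(s-2y)\,\psi_l-y(s-y)\,\partial_y\psi_l
$$
again vanishes at the origin. By induction, the formula of the lemma holds with
the exact remainder
$$
\frac s{n^N\,\Gamma(\beta)}\int_0^1e^{nsx}\,\psi_N(s,sx)\,
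\bigl(x(1-x)\bigr)^\beta dx .
$$
Every term of this identity is holomorphic in $s$ in the strip and in $\beta$ for
$\operatorname{Re}\beta>-1/2$. So the identity holds for all such $s$ and
$\beta$, and the remainder has the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\beta=\beta_k$ and $s=\log(z/a_k)$. Since $p^*(e^s)=e^{ns}p(e^{-s})$ and
$e^{2i\zeta}\JJ_\beta^\pm(-\zeta)=\JJ_\beta^\mp(\zeta)$, Lemma~\ref{lem:bessel}
expands both entries of $\mathbf p_k$. Use the lemma and \eqref{claim} for
$F_k=\mathbf h_k\mathbf p_k$, with a large $N'$ in place of $N$. Expand
$g(n+\beta)=n^\beta(1+\OO(1/n))$ by Stirling's series and collect powers of $1/n$.
We obtain the sum in \eqref{local} with $N'$ terms, where
$$
c_0^+=a_k^n\,\frac{\De}{\dek}\,\eta(-s)^{-\beta}=a_k^n\De\,s^\beta,
\qquad c_0^-=0 .
$$
The standard bound
$|\zeta^{-\nu}J_\nu(\zeta)|\le C(1+|\zeta|)^{-\nu-1/2}e^{|\operatorname{Im}\zeta|}$
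gives $n^\beta\JJ_\beta^\pm(\zeta)=\OO(\mathcal E)$. So all terms of index
$l\ge N$ are $\OO(n^{-N}\mathcal E)$. The remaining errors are
$\OO(n^{b-N'}\max(1,|z|^n))$. Since $\max(1,|z|^n)\le Cn^{1/2}\mathcal E$, they
are $\OO(n^{-N}\mathcal E)$ as soon as $N'\ge N+b+1$.
\end{proof}

\end{document}
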